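\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Positivity for spherical functions]{Kazhdan--Lusztig positivity for spherical functions on injections and perfect matchings}
\author{Claude}
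\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the set of injections from an $m$-set to an $n$-set, or the set of perfect matchings of $2n$ points, regarded as the coset space of a Gelfand pair. Kazhdan--Lusztig theory gives a canonical basis for the functions on $X$. We prove that every spherical function has nonnegative coefficients in this basis. More generally, every invariant positive semidefinite form has a nonnegative Gram matrix in the dual basis. This answers a question of Green for both families, and extends Haiman's positivity theorem for characters of symmetric groups, which corresponds to $m=n$.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act transitively on a set $X$, and let $K$ be the stabilizer of a base point $x_0$. Write $L(X)$ for the space of real functions on $X$, with the inner product that makes the points of $X$ orthonormal. One calls $(G,K)$ a {\it Gelfand pair} if no irreducible representation occurs twice in $\C\otimes L(X)$. The groups in this paper have only real representations, and each irreducible summand of $L(X)$, with orthogonal projection $E$, gives a {\it spherical function}
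$$\Phi=Ex_0/\langle Ex_0,x_0\rangle.$$
Every nonconstant spherical function takes values of both signs. One may still hope for a canonical basis $\B$ of $L(X)$ in which all of them are {\it $\B$-positive}, meaning that their coefficients are nonnegative.

Two results of this kind are known for symmetric groups. Green \cite{green} constructed such a basis for $(S_n,S_k\times S_{n-k})$, and asked in \cite[\S5.1]{green} what happens for other Gelfand pairs. For $(S_n\times S_n,S_n)$, the spherical functions are the normalized irreducible characters. Haiman \cite[Lemma 1.1]{haiman} proved that these are nonnegative on the Kazhdan--Lusztig basis, and used this to establish the Schur positivity of immanants of Jacobi--Trudi matrices.

We consider two further families. The first is
$$(S_n\times S_m,\ S_{n-m}\times\operatorname{diag}S_m),\qquad 0\le m\le n,$$
for which $X$ consists of the injections from an $m$-set to an $n$-set \cite{dil}. Its spherical functions include those of $(S_n,S_m\times S_{n-m})$, as well as the normalized characters of $S_n$ when $m=n$ and Strahov's generalized characters \cite{strahov} when $m=n-1$. The second family is $(S_{2n},S_2\wr S_n)$, for which $X$ consists of the perfect matchings of $2n$ points. Its spherical functions give the power sum expansions of the zonal polynomials \cite[VII.2]{mac}.

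In both cases, intersection cohomology provides a basis $\{\Gamma_x\}$ of $L(X)$, and we take $\B=\{B_x\}$ to be the dual basis. For example, consider the matchings $x_0=12|34$, $x_1=13|24$ and $x_2=14|23$. Here
$$\{\Gamma_x\}=\{x_0,\ x_0-x_1,\ x_2-x_1\},\qquad
\B=\{x_0+x_1+x_2,\ -x_1-x_2,\ x_2\},$$
and the two spherical functions are the first element of $\B$ and
$$x_0-\tfrac12x_1-\tfrac12x_2=(x_0+x_1+x_2)+\tfrac32(-x_1-x_2).$$

Our main result, Theorem \ref{thm:main}, states that in both families
\begin{equation}\label{eq:intro}
\langle E\,\Gamma_x,\Gamma_y\rangle\ge0
\end{equation}
for every irreducible summand and all $x,y\in X$. Taking $y=x_0$ shows that every spherical function is $\B$-positive.

Haiman's proof writes a character as the trace of a nonnegative matrix on a cell module, and the spherical functions above are not given by traces of that kind. Recent refinements of his result, such as \cite{mcnulty}, also concern class functions. We instead construct a basis of a suitable space of invariant forms from multiplicities of sheaves. These forms are nonnegative on the $\Gamma_x$ by construction, and we show that the forms in \eqref{eq:intro} are nonnegative combinations of them.

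The model for this construction is Lusztig's geometric description of Hecke algebra characters \cite{lusztig}. For injections we use the mirabolic character sheaves studied by Finkelberg, Ginzburg and Travkin \cite{fgt}; see also \cite{ah,travkin}. When $m=n-1$, the geometry is close to that used by Abreu and Nigro \cite{an} for chromatic symmetric functions. For matchings we use a construction in the spirit of character sheaves on symmetric spaces \cite{groj}, and the decisive input is the irreducibility of the monodromy of the Legendre family of elliptic curves. We prove the properties of these sheaves that we need, assuming the standard theory of perverse sheaves \cite{bbd} and the results of \cite{kl,lv,springer,yamamoto} stated below.

Section \ref{sec:bases} defines the canonical bases. Sections \ref{sec:mira} and \ref{sec:legendre} develop the tools for injections and for matchings, respectively. Section \ref{sec:main} proves the main theorem, a version for Hecke algebras (Theorem \ref{thm:hecke}), and two Schur positivity results (Corollary \ref{cor:imm} and Theorem \ref{thm:schur}).

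\section{The canonical bases}\label{sec:bases}

We write $[n]=\{1,\ldots,n\}$ and $s_i=(i,i+1)$. For a partition $\lambda$, the transpose is $\lambda'$, and the Specht module $S^\lambda$ has character $\chi^\lambda$ and dimension $f^\lambda$. For a composition $\alpha=(a_1,\ldots,a_k)$, we write $S_\alpha$ for the Young subgroup, $\alpha!$ for its order, and $K_{\lambda\alpha}$ for the Kostka number.

Varieties and sheaves are over $\C$, and direct images are derived. We write $\Fl$ for the variety of complete flags in the vector space under discussion, and $p_i$ for the map that forgets the $i$-dimensional subspace.

We begin with injections. Put $r=n-m$, and let $S_r$ and $S_m$ permute the first $r$ and the last $m$ elements of $[n]$. Then $X=S_n/S_r$, the base point is $x_0=S_r$, and $(g,h)\in S_n\times S_m$ sends $yS_r$ to $gyh^{-1}S_r$. By the Pieri rule, $L(X)$ is the sum of the modules $S^\lambda\boxtimes S^\mu$ for which $\lambda/\mu$ is a horizontal strip of size $r$. Let $w_x$ be the shortest element of the coset $x$, and put $\ell(x)=\ell(w_x)$.

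\begin{defn}\label{def:inj}
For $x\in S_n/S_r$, define
$$\Gamma_x=\sum_{y\in S_n}(-1)^{\ell(y)}P_{y,w_x}(1)\;yS_r,$$
where the $P_{y,w}$ are the Kazhdan--Lusztig polynomials \cite{kl}.
\end{defn}

Now let $X$ be the set of perfect matchings of $[2n]$, with base point $x_0=12|34|\cdots$. In this case $L(X)=\bigoplus_{\lambda\vdash n}S^{2\lambda}$ \cite[VII.2]{mac}. Let $\ell(x)$ be the number of crossings of $x$ plus twice the number of nestings. Then $x_0$ is the only matching of length zero, and $\ell(s_ix)=\ell(x)\pm1$ unless $\{i,i+1\}\in x$.

Let $N$ be the real vector space with basis $\{\delta_x:x\in X\}$. We let $w\in S_{2n}$ act by $w\delta_x=(-1)^k\delta_{wx}$, where $k$ counts the pairs $\{i<j\}\in x$ with $w(i)>w(j)$. The map
\begin{equation}\label{eq:twist}
x\longmapsto(-1)^{\ell(x)}\delta_x
\end{equation}
identifies $L(X)\otimes\sgn$ with $N$, so it identifies the invariant bilinear forms on $L(X)$ and on $N$.

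Let $V=V_+\oplus V_-$ with $V_\pm=\C^n$, and let $\iota$ act as $\pm1$ on $V_\pm$. The centralizer $\mathbf K$ of $\iota$ in $\mathrm{SL}(V)$ contains the scalar $\zeta=\exp(\pi\sqrt{-1}/n)$. For $x\in X$, let $O_x\subset\Fl$ consist of the flags $F_i=\langle e_1,\ldots,e_i\rangle$ coming from bases with $\iota e_i=e_j$ whenever $\{i,j\}\in x$.

\begin{prop}[{\cite{lv,yamamoto}}]\label{prop:lv}\
\begin{itemize}
\item[(i)] Each $O_x$ is a $\mathbf K$-orbit, and $\dim O_x-\ell(x)$ is independent of $x$. There is a unique irreducible equivariant local system $\LL_x$ on $O_x$ on which $\zeta$ acts nontrivially, and it has rank one. No other orbit carries such a local system.
\item[(ii)] Let $\I_x$ be the intersection cohomology complex of $(O_x,\LL_x)$. Its stalks vanish outside the orbits $O_y$ with $y\in X$. The total dimension of a stalk on $O_y$ is the value $P_{y,x}(1)$ of a Kazhdan--Lusztig--Vogan polynomial.
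\item[(iii)] Put $\gamma_x=\sum_yP_{y,x}(1)\delta_y$. The complex $p_i^*p_{i*}\I_x$ is a direct sum of shifts of complexes $\I_y$, and replacing each summand by $\gamma_y$ gives $(1+s_i)\gamma_x$.
\end{itemize}
\end{prop}

Part (iii) is the Lusztig--Vogan module at $q=1$. The $i$-th simple root is real and fails the parity condition if $\{i,i+1\}\in x$, and it is complex otherwise.

\begin{defn}\label{def:match}
For a perfect matching $x$, define $\Gamma_x=\sum_y(-1)^{\ell(y)}P_{y,x}(1)\,y$. This is the element that corresponds to $\gamma_x$ under \eqref{eq:twist}.
\end{defn}

In both families, $\Gamma_x$ is $(-1)^{\ell(x)}x$ plus a combination of shorter elements. The $\Gamma_x$ therefore form a basis of $L(X)$, and $\Gamma_{x_0}=x_0$.

\begin{defn}
The {\it canonical basis} $\B=\{B_x\}$ of $L(X)$ is the basis dual to $\{\Gamma_x\}$.
\end{defn}

\begin{rmk}\label{rmk:explicit}
For injections, the inversion formula \cite[Theorem 3.1]{kl} gives
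$$B_x(yS_r)=(-1)^{\ell(x)}P_{w_0y,\,w_0w_x}(1),$$
where $w_0$ is the longest element of $S_n$. Thus $\pm B_x$ records the local intersection cohomology of a Schubert variety. For matchings, Vogan duality \cite{vogan} gives the same description using closures of $\mathrm{Sp}_{2n}$-orbits on $\Fl$. We will not need the latter fact.
\end{rmk}

\section{Mirabolic traces}\label{sec:mira}

Fix a real number $v>0$. Let $\HH$ be the Hecke algebra of $S_n$ over $\R$, with generators satisfying $H_i^2=(v^{-1}-v)H_i+1$, and with Kazhdan--Lusztig basis
$$b_w=\sum_yv^{\ell(w)-\ell(y)}P_{y,w}(v^{-2})H_y.$$
We write $b_i=H_i+v$, so that $H_ib_i=v^{-1}b_i$. For $v=1$ we have $\HH=\R S_n$.

The algebra $\HH$ is split semisimple and has the same branching rules as $S_n$, so we keep the notation $S^\lambda$ and $\chi^\lambda$. Each $S^\lambda$ has an inner product for which the adjoint of $H_w$ is $H_w^*=H_{w^{-1}}$.

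Let $\HH_{a,n-a}$ be the subalgebra generated by the $H_i$ with $i\ne a$. For $\rho\vdash a$ and $\nu\vdash n-a$, let $e_{\rho,\nu}$ be the central idempotent of $\HH_{a,n-a}$ belonging to $S^\rho\boxtimes S^\nu$. It acts on $S^\lambda$ as an orthogonal projection. By the Pieri rule, $e_{(1^r),\mu}S^\lambda$ is irreducible if $\lambda/\mu$ is a vertical strip, and is zero otherwise. For a vertical strip $\lambda/\mu$ of size $r$, we define
$$\tau_{\lambda\mu}(h)=\chi^\lambda(h\,e_{(1^r),\mu}).$$

We will study these functionals for all values of $r$ at once.

\begin{defn}
A {\it mirabolic trace} is a sequence $\phi=(\phi_0,\ldots,\phi_n)$ of linear functionals on $\HH$ such that, for all $h\in\HH$,
\begin{align}
\phi_j(b_ih)&=\phi_j(hb_i)&&\text{if } i\ne j,\label{eq:M1}\\
\phi_j(b_jhb_j)&=\phi_{j-1}(b_jh)+\phi_{j+1}(b_jh)&&\text{if } 1\le j\le n-1.\label{eq:M2}
\end{align}
\end{defn}

\begin{lemma}\label{lem:dim}
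The dimension of the space of mirabolic traces is at most the number of pairs of partitions $(\rho,\nu)$ with $|\rho|+|\nu|=n$.
\end{lemma}

\begin{proof}
Suppose that $\phi_j=0$ for all $j<r$, and write $\phi_r(h)=\sum_\lambda\operatorname{tr}(hT_\lambda)$ with $T_\lambda\in\operatorname{End}(S^\lambda)$. By \eqref{eq:M1}, each $T_\lambda$ commutes with $\HH_{r,n-r}$. If $r\ge2$, then \eqref{eq:M2} with $j=r-1$ gives $T_\lambda b_{r-1}=0$. The element $b_{r-1}$ acts as zero on $S^\rho\boxtimes S^\nu$ only if $\rho=(1^r)$, so $T_\lambda$ annihilates all the other isotypic components. By Schur's lemma, $\phi_r$ is a combination of the $\tau_{\lambda\mu}$ with $|\lambda/\mu|=r$. This conclusion also holds for $r\le1$.

Filtering by the first nonzero index, we see that the dimension is at most the number of vertical strips $\lambda/\mu$ with $\lambda\vdash n$. The formulas $\lambda_i'=\rho_i'+\nu_i'$ and $\mu_i'=\rho_{i+1}'+\nu_i'$ put these in bijection with the pairs $(\rho,\nu)$.
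\end{proof}

The next lemma extends each $\tau_{\lambda\mu}$ to a mirabolic trace by taking relative norms.

\begin{lemma}\label{lem:psd}
Let $\lambda/\mu$ be a vertical strip of size $r$, where $\lambda\vdash n$. There exist $\Pi_0,\ldots,\Pi_n\in\HH$, acting on $S^\lambda$ as positive semidefinite operators, such that $\phi_j(h)=\chi^\lambda(h\Pi_j)$ defines a mirabolic trace with $\phi_r=\tau_{\lambda\mu}$.
\end{lemma}

\begin{proof}
Put $e=e_{(1^r),\mu}$. For an $r$-subset $I$ of $[n]$, let $d(I)$ be the shortest permutation sending $[r]$ to $I$. Define
$$E_I=H_{d(I)}\,e\,H_{d(I)}^*,\qquad \Sigma_j=\sum_{I\subseteq[j]}E_I,\qquad \Pi_j=v^{j-r}\Sigma_j.$$
These elements are positive semidefinite, and $\Pi_r=e$.

If $i\in I$ and $i+1\notin I$, then $E_{s_iI}=H_iE_IH_i$, and the quadratic relation shows that $E_I+E_{s_iI}$ commutes with $H_i$. If $s_iI=I$, then $H_iH_{d(I)}=H_{d(I)}H_k$ for some $k\ne r$, so $E_I$ commutes with $H_i$. If moreover $i,i+1\in I$, then $k<r$, and so $E_Ib_i=0$. It follows that $\Pi_j$ commutes with $H_i$ for $i\ne j$, which is \eqref{eq:M1}.

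Now write $\Sigma_j=\Sigma_{j-1}+C$. We have $\Sigma_{j+1}=\Sigma_{j-1}+C+H_jCH_j+D$, where $D$ is the sum over the subsets containing both $j$ and $j+1$. Since $Db_j=0$ and
$$(C+H_jCH_j)b_j=(1+v^{-1}H_j)Cb_j=v^{-1}b_jCb_j,$$
we obtain
$$(v^{-1}\Sigma_{j-1}+v\Sigma_{j+1})b_j=(v+v^{-1})\Sigma_{j-1}b_j+b_jCb_j=b_j\Sigma_jb_j.$$
Thus $(\Pi_{j-1}+\Pi_{j+1})b_j=b_j\Pi_jb_j$, which is \eqref{eq:M2}.
\end{proof}

A second source of mirabolic traces is geometric. For the rest of this section let $V=\C^n$. Let $\I_w$ be the intersection cohomology complex of the $\GL(V)$-orbit on $\Fl\times\Fl$ indexed by $w$, normalized to be $\C[\ell(w)]$ on that orbit. For a complex $\K$ on $\Fl\times\Fl$, put
$$\Theta_i\K=(p_i\times1)^*(p_i\times1)_*\K[1],\qquad
\K\Theta_i=(1\times p_i)^*(1\times p_i)_*\K[1].$$
By \cite{springer}, these functors preserve direct sums of shifts of the $\I_w$. Under $\I_w[k]\mapsto v^kb_w$, they act as left and right multiplication by $b_i$. The same reference shows that the structure constants of the basis $\{b_w\}$ are nonnegative.

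We write $\K(F,F')$ for the pullback of $\K$ along the indicated map. Let $R_j(\K)$ be the direct image of $\K(F,gF)[n^2+j]$ under the proper map
$$\{(g,z,F)\in\GL(V)\times V\times\Fl: z\in F_j\}\longrightarrow\GL(V)\times V.$$

\begin{defn}
For a simple perverse sheaf $A$ on $\GL(V)\times V$, define linear functionals $m_j^A$ on $\HH$ by
$$m_j^A(b_w)=\sum_kv^{-k}\,\big[\,{}^p\!H^kR_j(\I_w):A\,\big],$$
where the bracket denotes composition multiplicity. In particular, $m_j^A(b_w)\ge0$.
\end{defn}

\begin{lemma}\label{lem:geom}
The sequence $m^A=(m_0^A,\ldots,m_n^A)$ is a mirabolic trace.
\end{lemma}

\begin{proof}
Multiplicities are additive on direct sums, so it suffices to lift \eqref{eq:M1} and \eqref{eq:M2} to isomorphisms of complexes. For $i\ne j$, let
$$Q_{i,j}=\{(g,z,F',F''): p_iF'=p_iF'',\ z\in F'_j=F''_j\}.$$
By proper base change, $R_j(\Theta_i\K)$ and $R_j(\K\Theta_i)$ are both the direct image from $Q_{i,j}$ of $\K(F',gF'')[n^2+j+1]$. This gives \eqref{eq:M1}.

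Similarly, $R_j(\Theta_j\K\Theta_j)$ is the direct image of $\K(F',gF'')[n^2+j+2]$ from
$$Q=\{(g,z,F,F',F''): p_jF=p_jF'=p_jF'',\ z\in F_j\}.$$
Forgetting $F$ exhibits $Q$ as the blow-up of $Q_{j,j+1}$ along the smooth subvariety $Q_{j,j-1}$, which has codimension two. The direct image of the constant sheaf under this map is $\C_{Q_{j,j+1}}\oplus\C_{Q_{j,j-1}}[-2]$. The projection formula now gives
$$R_j(\Theta_j\K\Theta_j)\cong R_{j+1}(\Theta_j\K)\oplus R_{j-1}(\Theta_j\K),$$
and \eqref{eq:M2} follows.
\end{proof}

Let $Z_a$ be the irreducible closed set of pairs $(g,z)$ such that $z$ lies in a $g$-stable subspace of dimension $a$. Let $Z_a^\circ$ be the dense open subset where $g$ has distinct eigenvalues and $z$ has nonzero components in exactly $a$ eigenspaces. Ordering the eigenvalues so that these $a$ come first gives a connected Galois cover of $Z_a^\circ$ with group $S_a\times S_{n-a}$.

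For $\rho\vdash a$ and $\nu\vdash n-a$, let $A_{\rho,\nu}$ be the intersection cohomology complex of the local system $S^\rho\boxtimes S^\nu$ on $Z_a^\circ$. These are the sheaves considered in \cite{fgt}. They are simple and pairwise nonisomorphic. We abbreviate $m^{A_{\rho,\nu}}$ to $m^{\rho,\nu}$.

\begin{lemma}\label{lem:small}
The restriction of $m_a^{\rho,\nu}$ to $\HH_{a,n-a}$ is the character of $S^\rho\boxtimes S^\nu$ if $|\rho|=a$, and is zero otherwise.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be compositions of $a$ and $n-a$, and let $w$ be the longest element of $S_\alpha\times S_\beta$. The trace of $b_w$ on $S^\rho\boxtimes S^\nu$ is $cK_{\rho\alpha}K_{\nu\beta}$, where
$$c=\sum_{y\in S_\alpha\times S_\beta}v^{\ell(w)-2\ell(y)}>0.$$
Since the Kostka matrix is invertible, a trace on $\HH_{a,n-a}$ is determined by its values on these elements $b_w$. By \eqref{eq:M1}, it is enough to check the statement on them.

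Let $Y$ be the variety of triples $(g,z,F)$ in which $F$ is a $g$-stable partial flag of type $(\alpha,\beta)$ and $z\in F_a$. It is smooth and irreducible of dimension $n^2+a$. Let $\varpi:Y\to Z_a$ be the projection. The complex $\I_w$ is a shifted constant sheaf on the pairs of flags that have the same partial flag of type $(\alpha,\beta)$. By the projective bundle formula, $R_a(\I_w)$ is therefore a sum of shifts of $\varpi_*\C[n^2+a]$, with graded multiplicity $c$.

We claim that $\varpi$ is small. The part of $Y\times_{Z_a}Y$ over the $\GL(V)$-orbit of a pair of partial flags $(F,F')$ is irreducible of dimension $n^2+\dim(F_a\cap F'_a)$. This is at most $n^2+a$, with equality only if $F_a=F'_a$. In that case, choosing a basis adapted to both flags shows that the part meets the preimage of $Z_a^\circ$. Hence the preimage of $Z_a\setminus Z_a^\circ$ in $Y\times_{Z_a}Y$ has dimension less than $n^2+a$. As $\varpi$ is finite over $Z_a^\circ$, the claim follows.

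Over $Z_a^\circ$, the map $\varpi$ is the cover with fibre $(S_a\times S_{n-a})/(S_\alpha\times S_\beta)$. So $\varpi_*\C[n^2+a]$ is the direct sum of the $A_{\rho,\nu}$ with $|\rho|=a$, with multiplicities $K_{\rho\alpha}K_{\nu\beta}$, as required.
\end{proof}

\begin{prop}\label{prop:expand}
The $m^{\rho,\nu}$ form a basis for the mirabolic traces, and every mirabolic trace $\phi$ satisfies
$$\phi=\sum_{|\rho|+|\nu|=n}\frac{\phi_{|\rho|}(e_{\rho,\nu})}{f^\rho f^\nu}\;m^{\rho,\nu}.$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:small}, the linear form $\phi\mapsto\phi_{|\rho|}(e_{\rho,\nu})$ takes the value $f^\rho f^\nu$ on $m^{\rho,\nu}$ and vanishes on the other members of the family. The family is therefore linearly independent, and it is a basis by Lemma \ref{lem:dim}. The formula follows.
\end{proof}

\section{The Legendre local system}\label{sec:legendre}

We return to perfect matchings and the notation of Proposition \ref{prop:lv}. The aim of this section is to prove an analogue of Proposition \ref{prop:expand} for invariant bilinear forms on $N$.

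By a {\it generic local system} on a smooth irreducible variety we mean a local system on a dense Zariski open subset, considered up to shrinking the subset. These form an abelian category in which every object has finite length. Let $T\subset\GL_n$ consist of the matrices with distinct eigenvalues, none of which is $1$. For $t\in T$, define $g_t\in\GL(V)$ by
$$g_t(c,d)=(c+d,\ c+td).$$
For constructible complexes $\K$ and $\K'$ on $\Fl$, let $\Psi(\K,\K')$ be the generic local system on $T$ with fibre $\bigoplus_kH^k(\Fl,\K\otimes g_{t*}\K')$.

\begin{defn}
For an irreducible generic local system $A$ on $T$, let $m_A$ be the bilinear form on $N$ given by
$$m_A(\gamma_x,\gamma_y)=[\Psi(\I_x,\I_y):A]\ \ge\ 0.$$
\end{defn}

\begin{lemma}\label{lem:inv}
The form $m_A$ is $S_{2n}$-invariant.
\end{lemma}

\begin{proof}
By the projection formula, $\Psi(p_i^*p_{i*}\K,\K')$ and $\Psi(\K,p_i^*p_{i*}\K')$ are both computed by the cohomology of $p_{i*}\K\otimes g_{t*}p_{i*}\K'$. Proposition \ref{prop:lv} (iii) then shows that $1+s_i$ is self-adjoint for $m_A$, and hence so is $s_i$.
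\end{proof}

Let $\alpha=(a_1,\ldots,a_k)$ be a composition of $n$. Cut $[2n]$ into consecutive intervals $J_1,J_1',\ldots,J_k,J_k'$ with $|J_i|=|J_i'|=a_i$. Let $X_\alpha$ be the set of matchings that pair $J_i$ with $J_i'$ for every $i$, and put
$$\xi_\alpha=\sum_{x\in X_\alpha}\delta_x,\qquad U_\alpha=\bigcup_{x\in X_\alpha}O_x.$$

For a flag $F$, let $W_i$ be its member of dimension $2(a_1+\cdots+a_i)$, and let $D_i\subset W_i/W_{i-1}$ be the image of the member halfway between $W_{i-1}$ and $W_i$. Then $F$ lies in $U_\alpha$ if and only if, for every $i$, the space $W_i$ is $\iota$-stable and $D_i$ is the graph of an isomorphism $u_i$ from the $(+1)$-eigenspace to the $(-1)$-eigenspace of $\iota$ on $W_i/W_{i-1}$. In particular, $U_\alpha$ is smooth and irreducible.

The product $\prod_i\det u_i$ is a map $\det V_+\to\det V_-$, and so it defines an invertible function on $U_\alpha$. Let $\LL_\alpha$ be the rank one local system of square roots of this function. An element $(k_+,k_-)\in\mathbf K$ multiplies the function by $(\det k_-)^2$. Hence $\LL_\alpha$ is $\mathbf K$-equivariant, with $\zeta$ acting by $\zeta^n=-1$. Its intersection cohomology complex, which we call $\I_\alpha$, is therefore $\I_x$ for the open orbit $O_x$ in $U_\alpha$.

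\begin{lemma}\label{lem:clean}
The complex $\I_\alpha$ is a shift of the extension by zero of $\LL_\alpha$, and the corresponding element $\gamma_x$ is $\xi_\alpha$.
\end{lemma}

\begin{proof}
Up to shift, $\I_\alpha$ is pulled back from the variety of partial flags that records only the $W_i$ and $D_i$. By Proposition \ref{prop:lv} (iii), $\gamma_x$ is fixed by $s_j$ whenever $j$ and $j+1$ lie in the same interval. It is thus fixed by every permutation that preserves the intervals.

If a matching $y$ has a pair inside one interval, then the transposition of that pair negates $\delta_y$, and so $P_{y,x}(1)=0$. If $O_y$ lies in the closure of $U_\alpha$, then $y$ matches each $J_i\cup J_i'$ with itself. Such a $y$ either has a pair inside one interval or belongs to $X_\alpha$. By Proposition \ref{prop:lv} (ii), the stalks of $\I_\alpha$ vanish outside $U_\alpha$, and both assertions follow.
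\end{proof}

For $t\in\GL_a$ with no eigenvalue equal to $1$, put
$$f_t(u)=\det\big(u(u-1)(t-u)\big),\qquad Y_t=\{u\in\operatorname{End}(\C^a):f_t(u)\ne0\},$$
and let $\LL_t$ be the local system of square roots of $f_t$ on $Y_t$.

Suppose that $D\subset\C^a\oplus\C^a$ is the graph of an invertible matrix $u$. A direct calculation shows that $g_t^{-1}D$ is the graph of an invertible matrix exactly when $u\in Y_t$, and that this matrix is
\begin{equation}\label{eq:moebius}
(t-u)^{-1}(u-1).
\end{equation}

\begin{lemma}\label{lem:middle}
For general $t\in\GL_a$, we have $H_c^k(Y_t,\LL_t)=0$ unless $k=a^2$.
\end{lemma}

\begin{proof}
The variety $Y_t$ is smooth and affine of dimension $a^2$, so Artin's vanishing theorem gives the result for $k<a^2$.

Let $\Gr$ be the Grassmannian of $a$-dimensional subspaces of $\C^a\oplus\C^a$. Let $\mathcal P$ be the extension by zero to $\Gr$ of the local system of square roots of $\det u$, defined on the graphs of invertible matrices $u$. By Lemma \ref{lem:clean}, applied to the one-part composition of $a$, the complex $\mathcal P[a^2]$ is an intersection cohomology complex, and it is self-dual.

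The map $\GL_{2a}\times\Gr\to\Gr\times\Gr$ given by $(g,D)\mapsto(D,g^{-1}D)$ is smooth, and the projection to $\GL_{2a}$ is proper. Verdier duality therefore shows that, for general $g$,
$$\dim H^k(\Gr,\mathcal P\otimes g_*\mathcal P)=\dim H^{2a^2-k}(\Gr,\mathcal P\otimes g_*\mathcal P).$$
These dimensions depend only on the double coset of $g$ modulo $\GL_a\times\GL_a$, and the double cosets of the $g_t$ have dense union. The equality thus holds for $g=g_t$ with $t$ general. In that case the left side is $\dim H_c^k(Y_t,\LL_t)$ by \eqref{eq:moebius}, which proves the result for $k>a^2$.
\end{proof}

Let $\pi_\alpha:T_\alpha\to T$ be the finite cover that parametrizes $t$-stable flags $C_1\subset\cdots\subset C_k=\C^n$ of type $\alpha$, and let $t_i$ be the map induced on $C_i/C_{i-1}$. Let $\E_\alpha$ be the generic local system on $T_\alpha$ with fibre
$$\bigotimes_iH_c^{a_i^2}(Y_{t_i},\LL_{t_i}),$$
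and put $\E=\E_{(n)}$. The cover $T_{(1^n)}\to T$ is Galois with group $S_n$, so each $S^\mu$ defines a local system on $T$.

\begin{lemma}\label{lem:legendre}\
\begin{itemize}
\item[(i)] In the Grothendieck group, $[\Psi(\I_\alpha,\I_\alpha)]=(\alpha!)^2\sum_{\mu\vdash n}K_{\mu\alpha}[\E\otimes S^\mu]$.
\item[(ii)] The generic local systems $\E\otimes S^\mu$ are irreducible and pairwise nonisomorphic.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:clean}, the fibre of $\Psi(\I_\alpha,\I_\alpha)$ is the total compactly supported cohomology of $\LL_\alpha\otimes g_{t*}\LL_\alpha$ on $U_\alpha\cap g_tU_\alpha$. For a flag in this intersection, write $W_i=C^+\oplus C^-$ and $g_t^{-1}W_i=\tilde C^+\oplus\tilde C^-$, where all four summands have the same dimension. Since $g_t(c,0)=(c,c)$, we get $C^+=C^-=\tilde C^+$. Since $g_t(0,d)=(d,td)$, this subspace also equals $\tilde C^-$ and is $t$-stable. Thus $W_i=C_i\oplus C_i$ for a point $C_\bullet$ of $\pi_\alpha^{-1}(t)$.

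By \eqref{eq:moebius}, the choices for $D_i$ are then the graphs of the elements $u_i\in Y_{t_i}$, and the local system is that of the square roots of $\prod_if_{t_i}(u_i)$. The remaining choices form an iterated projective bundle whose fibre has total Betti number $(\alpha!)^2$. Lemma \ref{lem:middle} and the K\"unneth formula give
\begin{equation}\label{eq:psi}
[\Psi(\I_\alpha,\I_\alpha)]=(\alpha!)^2\,[\pi_{\alpha*}\E_\alpha].
\end{equation}

We next compare $\E_\alpha$ with $\pi_\alpha^*\E$. At a point of $T_\alpha$, the flag $C_\bullet$ has a unique $t$-stable splitting. Let $z\in\C^\times$ act on the $i$-th summand by $z^i$, and on $Y_t$ by conjugation. This is an action on the family of the $Y_t$ over $T_\alpha$. It preserves $f_t$, and its fixed locus in $Y_t$ is $\prod_iY_{t_i}$.

The complement of the fixed locus can be partitioned into finitely many invariant locally closed pieces, each of which is a principal $\C^\times$-bundle over a variety to which $f_t$ and the map to $T_\alpha$ descend. Each piece contributes zero to the alternating sum of direct images with compact support, because $H_c^1(\C^\times)$ and $H_c^2(\C^\times)$ cancel. Using Lemma \ref{lem:middle} and the congruence $n^2\equiv\sum_ia_i^2\pmod 2$, we conclude that
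\begin{equation}\label{eq:loc}
[\pi_\alpha^*\E]=[\E_\alpha].
\end{equation}
Hence $[\pi_{\alpha*}\E_\alpha]=[\E\otimes\pi_{\alpha*}\C]$, and (i) follows from \eqref{eq:psi} and Young's rule.

For $a=1$, the space $H_c^1(Y_t,\LL_t)$ is the first cohomology of the elliptic curve
$$y^2=u(u-1)(t-u).$$
The monodromy group of this family has finite index in $\mathrm{SL}_2(\mathbb Z)$, so it defines an irreducible local system of rank two on $\C\setminus\{0,1\}$. The local system $\E_{(1^n)}$ is the pullback of its $n$-th external tensor power along the eigenvalue map. That map is a fibre bundle with connected fibres over an open subset of $(\C\setminus\{0,1\})^n$, so $\E_{(1^n)}$ is irreducible. By \eqref{eq:loc}, the pullback of $\E$ to the Galois cover $T_{(1^n)}$ is irreducible. Part (ii) now follows from Clifford theory.
\end{proof}

We write $m_\mu$ for $m_{\E\otimes S^\mu}$. Let $\delta_*\in N$ be the basis vector of the matching with pairs $\{i,n+i\}$, and let $S_n\le S_{2n}$ permute the first $n$ points.

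\begin{prop}\label{prop:forms}
Let $\beta$ be an invariant bilinear form on $N$. Then $\sigma\mapsto\beta(\sigma\delta_*,\delta_*)$ is a class function on $S_n$. If it equals $\sum_\mu d_\mu\chi^\mu$, then $\beta=\sum_\mu d_\mu m_\mu$.
\end{prop}

\begin{proof}
Write $\varphi(\sigma)=\beta(\sigma\delta_*,\delta_*)$. This is a class function because $\delta_*$ is fixed by the diagonal copy of $S_n$ in $S_n\times S_n\le S_{2n}$.

Lemmas \ref{lem:clean} and \ref{lem:legendre} give
$$m_\mu(\xi_\alpha,\xi_\alpha)=(\alpha!)^2K_{\mu\alpha}.$$
The forms $m_\mu$ are therefore linearly independent. Since $N$ is multiplicity-free with one summand for each partition of $n$, they are a basis for the invariant forms. In particular, an invariant form is determined by its values on the pairs $(\xi_\alpha,\xi_\alpha)$.

Let $w\in S_{2n}$ send the $i$-th block of $[n]$ increasingly to $J_i$, and the $i$-th block of $n+[n]$ increasingly to $J_i'$. Then $\xi_\alpha=w\sum_{\sigma\in S_\alpha}\sigma\delta_*$, and so
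$$\beta(\xi_\alpha,\xi_\alpha)=\alpha!\sum_{\sigma\in S_\alpha}\varphi(\sigma)=(\alpha!)^2\sum_\mu d_\mu K_{\mu\alpha}.$$
This is also the value of $\sum_\mu d_\mu m_\mu$.
\end{proof}

\section{Main results}\label{sec:main}

We start with Hecke algebras. The case $\mu=\lambda$ of the next theorem is the nonnegativity of irreducible characters that follows from Haiman's lemma.

\begin{theorem}\label{thm:hecke}
Let $v>0$, let $\lambda\vdash n$, and let $\lambda/\mu$ be a vertical strip of size $r$. Then
$$\chi^\lambda\big(b_w\,e_{(1^r),\mu}\big)\ge0\qquad\text{for all } w\in S_n.$$
\end{theorem}

\begin{proof}
Applying Proposition \ref{prop:expand} to the mirabolic trace of Lemma \ref{lem:psd} gives
\begin{equation}\label{eq:formula}
\tau_{\lambda\mu}(b_w)=\sum_{|\rho|+|\nu|=n}\frac{\chi^\lambda(e_{\rho,\nu}\,\Pi_{|\rho|})}{f^\rho f^\nu}\;m_r^{\rho,\nu}(b_w).
\end{equation}
Each numerator is the trace of a product of two positive semidefinite operators, so it is nonnegative. Each $m_r^{\rho,\nu}(b_w)$ is nonnegative by definition.
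\end{proof}

\begin{theorem}\label{thm:main}
Let $(G,K)$ be either $(S_n\times S_m,\ S_{n-m}\times\operatorname{diag}S_m)$ with $0\le m\le n$, or $(S_{2n},\ S_2\wr S_n)$, and let $X=G/K$.
\begin{itemize}
\item[(i)] Every $G$-invariant positive semidefinite symmetric bilinear form $\beta$ on $L(X)$ satisfies $\beta(\Gamma_x,\Gamma_y)\ge0$ for all $x,y\in X$.
\item[(ii)] Every spherical function of $(G,K)$ is $\B$-positive.
\end{itemize}
\end{theorem}

\begin{proof}
Consider injections first, and take $v=1$. For a vertical strip $\lambda/\mu$ of size $r$, put $e=e_{(1^r),\mu}$ and
$$\beta_{\lambda\mu}(aS_r,cS_r)=\sgn(ac)\,\chi^\lambda(a\,e\,c^{-1})\qquad(a,c\in S_n).$$
This is the pullback of the Hilbert--Schmidt inner product along the map
$$L(X)\longrightarrow\operatorname{Hom}(eS^\lambda,S^\lambda),\qquad aS_r\longmapsto\sgn(a)\,a|_{eS^\lambda}.$$
After a sign twist of both factors, the target is the irreducible $G$-module $S^{\lambda'}\boxtimes S^{\mu'}$, and the map is a nonzero homomorphism. Since $L(X)$ is multiplicity-free, every form $\beta$ as in (i) is a nonnegative combination of the $\beta_{\lambda\mu}$. Definition \ref{def:inj} gives
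$$\beta_{\lambda\mu}(\Gamma_x,\Gamma_y)=\chi^\lambda\big(b_{w_x}\,e\,b_{w_y^{-1}}\big)=\tau_{\lambda\mu}\big(b_{w_y^{-1}}\,b_{w_x}\big).$$
The product on the right is a nonnegative combination of the $b_w$, so (i) follows from Theorem \ref{thm:hecke}.

For matchings, transfer $\beta$ to $N$ using \eqref{eq:twist}. Since $\beta$ is positive semidefinite, the class function $\sigma\mapsto\beta(\sigma\delta_*,\delta_*)$ is of positive type, and so its coefficients $d_\mu$ are nonnegative. By Proposition \ref{prop:forms},
$$\beta(\gamma_x,\gamma_y)=\sum_\mu d_\mu\,m_\mu(\gamma_x,\gamma_y)\ge0.$$
This completes the proof of (i).

Finally, let $\Phi$ be the spherical function belonging to a projection $E$. Since $x_0=\Gamma_{x_0}$, the coefficient of $B_x$ in $\Phi$ is
$$\langle\Phi,\Gamma_x\rangle=\langle E\Gamma_{x_0},\Gamma_x\rangle/\langle Ex_0,x_0\rangle,$$
and this is nonnegative by (i).
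\end{proof}

\begin{rmk}
The spherical functions on injections that are right $S_m$-invariant are the spherical functions of $(S_n,S_m\times S_{n-m})$. Theorem \ref{thm:main} thus gives a positivity result for that pair as well. It is different from Green's, because the bases are different.
\end{rmk}

For $r=0$, the next result is Haiman's theorem on immanants \cite{haiman}. For $r=1$, multiplication by the sign character permutes the spherical functions, so the result applies to the immanants of Strahov's generalized characters.

\begin{cor}\label{cor:imm}
Let $\Phi$ be a spherical function on $S_n/S_r$ for the Gelfand pair of injections. The polynomial
$$\sum_{y\in S_n}\sgn(y)\,\Phi(yS_r)\,a_{1,y(1)}\cdots a_{n,y(n)}$$
is Schur positive when $(a_{ij})$ is a Jacobi--Trudi matrix of a skew shape.
\end{cor}

\begin{proof}
The Kazhdan--Lusztig immanant of $w\in S_n$ is
$$\operatorname{Imm}_w=\sum_y(-1)^{\ell(y)-\ell(w)}P_{w_0y,\,w_0w}(1)\,a_{1,y(1)}\cdots a_{n,y(n)}.$$
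By Remark \ref{rmk:explicit}, the polynomial in the statement is $\sum_x\langle\Phi,\Gamma_x\rangle\operatorname{Imm}_{w_x}$. The coefficients are nonnegative by Theorem \ref{thm:main}, and every $\operatorname{Imm}_w$ is Schur positive on Jacobi--Trudi matrices \cite{haiman,rs}.
\end{proof}

For matchings there is also a statement with integer coefficients. The union of two perfect matchings $y$ and $z$ consists of cycles of even length, and halving these lengths gives a partition $\operatorname{type}(y,z)$ of $n$. Below, $p_\lambda$ and $s_\lambda$ denote power sums and Schur functions.

\begin{theorem}\label{thm:schur}
For every perfect matching $x$ of $[2n]$, we have
$$\sum_y(-1)^{\ell(y)}P_{y,x}(1)\;p_{\operatorname{type}(y,x_0)}=\sum_{\mu\vdash n}m_\mu(\gamma_x,\gamma_{x_0})\;s_{\mu'}.$$
In particular, the left side has nonnegative integer coefficients in the Schur basis.
\end{theorem}

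\begin{proof}
The rule $(y,z)\mapsto p_{\operatorname{type}(y,z)}$ defines an invariant form on $L(X)$ with values in the symmetric functions. If $\sigma\in S_n$ has cycle type $\lambda$, then the corresponding form on $N$ takes the value
$$\sgn(\sigma)\,p_\lambda=\sum_\mu\chi^\mu(\sigma)\,s_{\mu'}$$
at $(\sigma\delta_*,\delta_*)$. Applying Proposition \ref{prop:forms} to each Schur coefficient shows that the form is $\sum_\mu s_{\mu'}m_\mu$. It remains to evaluate at $(\gamma_x,\gamma_{x_0})$.
\end{proof}

\section{Concluding remarks}

\subsection{The choice of sign}

The elements $1-s_i$ act on $\B$ by nonnegative matrices, whereas for Green's basis the same is true of the elements $1+s_i$. For injections, the statement with Green's sign convention would be that $\chi^\lambda(b_we_{(r),\mu})\ge0$ for horizontal strips $\lambda/\mu$. This coincides with Theorem \ref{thm:hecke} when $r\le1$, but we have not proved it for $r\ge2$. We also do not know the corresponding statement for matchings, and we make no claim that $\B$ is sign-coherent in the sense of \cite[\S5.2]{green}.

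\subsection{Young's orthogonal form}

Take $r=1$ in Theorem \ref{thm:hecke} and conjugate by $w_0$. In the matrix of $b_w$ in Young's orthogonal form, the diagonal entries indexed by tableaux with $n$ in a given box then have a nonnegative sum. It would be interesting to know whether every entry of this matrix is nonnegative. This is a question about the invariant cones studied by Goertzen and Williamson \cite{gw}, and our method does not settle it.

\subsection{Categorification}

Green \cite[\S5.4]{green} asked whether the coefficients in his theorem have a combinatorial or categorical meaning. For our bases, \eqref{eq:formula} and Proposition \ref{prop:forms} give an answer of this kind. Each coefficient is a sum of multiplicities of simple sheaves, with explicit nonnegative weights that do not depend on the basis element. We do not have a combinatorial rule for the multiplicities themselves.

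\end{document}
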